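\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\prt}{\partial}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vanishing viscosity by shell averaging]
{A short proof of the vanishing viscosity limit for an expanding domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 76D05; Secondary 35Q30, 35Q31}
\keywords{Vanishing viscosity limit, expanding domain, Newton's theorem}

\begin{abstract}
We give a short proof of the theorem of Kelliher, Lopes Filho and Nussenzveig Lopes that viscous flow in an expanding domain converges to whole-space Euler flow as the viscosity vanishes. We subtract from the Euler velocity its average over a large spherical shell. The difference has compact support by Newton's theorem, and it nearly solves the Euler equations by Young's inequality. One argument covers two and three dimensions, and it improves the rate in two of the three cases of the theorem.
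\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Introduction}

\noindent In \cite{KLN}, Kelliher, Lopes Filho and Nussenzveig Lopes proved that a boundary receding to infinity does not obstruct the vanishing viscosity limit. If the fluid domain is dilated by a factor $R$, then no-slip solutions of the Navier-Stokes equations approach the whole-space Euler solution as $\nu \to 0$ and $R \to \infty$, at an explicit rate and with no relation imposed between $\nu$ and $R$. Their theorem brings together the large domain limit of \cite{Kelliher} and the small obstacle limit of \cite{ILN}. The purpose of this article is to give it a simpler proof.

Let $\Omega \subset \R^d$, $d = 2$ or $3$, be a bounded domain that contains the origin and has a $C^2$ boundary $\Gamma$, and put $\Omega_R = R\Omega$. We compare the solution of
\[
    (E) \quad
    \begin{cases}
        \prt_t u + u \cdot \grad u + \grad p = 0, \quad \dv u = 0
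            & \text{in } (0,T) \times \R^d, \\
        u = u_0 & \text{at } t = 0,
    \end{cases}
\]
with a solution $v = u^{\nu,R}$ of
\[
    (NS) \quad
    \begin{cases}
        \prt_t v + v \cdot \grad v + \grad p^{\nu,R} = \nu \Delta v, \quad \dv v = 0
            & \text{in } (0,T) \times \Omega_R, \\
        v = 0 & \text{on } (0,T) \times \prt \Omega_R, \\
        v = u_0^{\nu,R} & \text{at } t = 0.
    \end{cases}
\]
As usual, $H(\Omega_R)$ consists of the divergence-free $L^2$ fields tangent to the boundary, and $V(\Omega_R)$ of the divergence-free $H^1_0$ fields. The initial velocity $u_0^{\nu,R}$ is any element of $H(\Omega_R)$, and $u^{\nu,R}$ is any corresponding Leray weak solution.

To allow infinite energy in the plane one uses the affine space $E_m$ of \cite{Chemin}. Its elements are the divergence-free fields that differ by an $L^2$ field from the velocity of a smooth, radial, compactly supported vorticity of integral $m$.

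\begin{definition}[Classes of initial velocities]\label{D:Classes}
Let $s > 1$ and let $u_0 \in C^s(\R^d)$ be divergence-free, with compactly supported vorticity. The three cases of \cite{KLN} are:
\begin{enumerate}
    \item[I.] $d = 2$ and $u_0 \in H^1(\R^2)$;
    \item[II.] $d = 2$, $u_0 \in E_m \cap \dot H^1(\R^2)$, and $\Omega$ is a disk centered at the origin;
    \item[III.] $d = 3$ and $u_0 \in H^1(\R^3)$.
\end{enumerate}
\end{definition}

The centering in Case II is specified in Section 5 of \cite{KLN}. All other planar domains, off-center disks included, are covered by Proposition~\ref{P:Other} below. We write $T^*$ for the lifespan of $u$, which is infinite when $d = 2$.

\begin{theorem}\label{T:Main}
Let $u_0$ be as in Definition~\ref{D:Classes}, let $0 < T < T^*$, and put $F(\nu,R) = \norm{u_0^{\nu,R} - u_0}_{L^2(\Omega_R)}$. There is a constant $C = C(s,T,\Omega,u_0)$ such that, for all sufficiently large $R$ and all $\nu > 0$,
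\begin{equation}\label{e:Main}
    \norm{u^{\nu,R} - u}_{L^\infty([0,T];L^2(\Omega_R))}
        \le \bigl( C(\nu^\kappa + R^{-\alpha}) + F(\nu,R) \bigr) e^{CT}.
\end{equation}
Here one may take $\kappa = 1/2$ for every $s > 1$, and $\kappa = 1$ if $s \ge 2$. The exponent $\alpha$ is
\[
    \text{\rm I. } \alpha = 1, \qquad
    \text{\rm II. } \alpha = 1/2, \qquad
    \text{\rm III. } \alpha = 3/2.
\]
\end{theorem}

This contains Theorem 1.2 of \cite{KLN}, where the three values of $\alpha$ are $1$, $1/3$ and $1/2$.

We keep the outline of \cite{KLN}, which goes back through \cite{ILN} to Kato \cite{Kato}: replace $u$ by a nearby divergence-free field $u^R$ that vanishes on the boundary, then estimate $u^{\nu,R} - u^R$ in the energy norm. The energy estimate is standard. The work lies in building and controlling $u^R$. In \cite{KLN} this is done by cutting off a stream function near the boundary. That requires boundary coordinates, decay estimates for the stream function and its derivatives, and Calder\'on-Zygmund bounds for the pressure and for the time derivative of the stream function. The two dimensions are treated separately. Later work on compressible flow in expanding domains \cite{FNS,TWZ} also corrects the Euler velocity with a cutoff.

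We take instead
\[
    u^R = u - \rho * u,
\]
where $\rho$ is the uniform probability density on a spherical shell of radius comparable to $R$. Away from the vorticity $u$ is harmonic, so it equals its spherical averages, and $u^R$ has compact support. Since convolution commutes with derivatives, $u^R$ is divergence-free, it inherits the bounds on $u$, and the pressure term remains a gradient, which never has to be estimated. The rate $R^{-\alpha}$ is just the size of $\norm{\rho}_{L^2}$.

Splitting the Coulomb or Biot-Savart kernel into a radially smeared part and a short-range remainder is an old device. It underlies Onsager's electrostatic inequality \cite{Onsager} and Anderson's method of local corrections for vortex blobs \cite{Anderson}. What we add is its use as a boundary corrector, which we have not found in the literature.

Section~\ref{S:Prelim} recalls the classical facts we need about ($E$) and ($NS$). In Section~\ref{S:uR} we define $u^R$ and list its properties, from which Theorem~\ref{T:Main} is deduced in Section~\ref{S:Energy}. These properties are proved in Section~\ref{S:Estimates}. Section~\ref{S:Comments}, which is not needed for Theorem~\ref{T:Main}, discusses the role of the disk in Case II.

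\section{Preliminaries}\label{S:Prelim}

\noindent Constants $C$ depend only on $s$, $T$, $\Omega$ and $u_0$. We write $\norm{\cdot}_q$ for the norm of $L^q(\R^d)$, and $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega_R)$. The open ball of radius $r$ about the origin is $B_r$. For integer $s$, the space $C^s$ has its classical meaning.

Let $\omega = \curl u$. In the plane $\omega$ is a scalar, and $\omega \times w$ stands for $\omega w^\perp$, where $w^\perp = (-w_2,w_1)$. In both dimensions every $C^1$ field $w$ then satisfies
\begin{equation}\label{e:Lamb}
    w \cdot \grad w = (\curl w) \times w + \tfrac12 \grad \abs{w}^2.
\end{equation}

We use the H\"older theory of ($E$); see \cite[Chapter 4]{Chemin} and \cite[Chapter 4]{MB}. For $T < T^*$, the velocity $u$ is $C^1$ on $[0,T] \times \R^d$, both $u$ and $\grad u$ are bounded there, and $\grad p$ is continuous. The Biot-Savart law holds:
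\begin{equation}\label{e:BS}
    u(t,x) = \int_{\R^d} \omega(t,y) \times k(x-y) \, dy,
    \qquad k(x) = \frac{x}{c_d \abs{x}^d},
\end{equation}
with $c_2 = 2\pi$ and $c_3 = 4\pi$. If $X_t$ is the volume-preserving flow of $u$, then $\omega(t,X_t(x))$ equals $\omega(0,x)$ for $d = 2$ and $\grad X_t(x) \, \omega(0,x)$ for $d = 3$.

Thus the support of $\omega$ moves with bounded speed, and we can fix $L > 0$ such that
\begin{equation}\label{e:omega}
    \supp \omega(t) \subset B_L, \qquad
    \norm{\omega(t)}_1 + \norm{\omega(t)}_2 \le C
    \qquad (0 \le t \le T).
\end{equation}
The total vorticity $m = \int \omega(t,y) \, dy$ does not depend on $t$. It is zero in Case III, because $\omega_i = \dv(x_i \omega)$. It is also zero in Case I, because $u_0 = m k^\perp + O(\abs{x}^{-2})$ and $k$ is not square integrable at infinity.

For the rate $\kappa = 1$ we need that
\begin{equation}\label{e:H2}
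    \sup_{0 \le t \le T} \norm{\Delta u(t)}_2 \le C \qquad \text{if } s \ge 2.
\end{equation}
This is ordinary persistence of regularity. By \cite{KatoPonce}, if $1 < q < \infty$, $r > 1 + d/q$ and $u_0 \in W^{r,q}(\R^d)$, then $u \in C([0,T];W^{r,q})$ as long as $\int_0^T \norm{\omega}_\infty \, dt$ is finite. When $s \ge 2$, \eqref{e:BS} shows that $u_0 \in W^{2,4}$. So $\Delta u$ is bounded in $L^4$, and \eqref{e:H2} follows because $\Delta u$ vanishes outside $B_L$.

Finally, a Leray solution of ($NS$) is a field $v \in L^2(0,T;V(\Omega_R))$, weakly continuous in time with values in $H(\Omega_R)$, with $v(0) = u_0^{\nu,R}$, such that for all $t \in [0,T]$
\begin{align}
    \tfrac12 \norm{v}^2 \Big|_0^t
        &\le - \nu \int_0^t \norm{\grad v}^2, \label{e:EnergyIneq} \\
    (v,\phi) \Big|_0^t
        &= \int_0^t \bigl[ (v,\prt_t \phi) + (v \cdot \grad \phi, v)
            - \nu (\grad v, \grad \phi) \bigr]. \label{e:Weak}
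\end{align}
Here $\phi$ is any divergence-free $C^1$ field with compact support in $[0,T] \times \Omega_R$. Such solutions exist for all initial data in $H(\Omega_R)$; see \cite[Chapter III]{Temam}.

\section{Approximate solution to the Euler equations}\label{S:uR}

\noindent Let $\delta = \dist(0,\Gamma)$, so that $B_{\delta R} \subset \Omega_R$. From now on $R \ge 6L/\delta$. Set
\[
    b = \delta R - 2L, \qquad
    a = \begin{cases}
            b/2 & \text{in Cases I and III}, \\
            b - L & \text{in Case II},
        \end{cases}
\]
and note that $a \ge \delta R/3 \ge 2L$. Let $A$ be the shell $\{a < \abs{x} < b\}$, and define
\begin{equation}\label{e:uR}
    \rho = \frac{\mathbf{1}_A}{\abs{A}}, \qquad u^R = u - \rho * u.
\end{equation}
The volume of $A$ is comparable to $R^d$ in Cases I and III, and to $R$ in Case II. Hence, with $\alpha$ as in Theorem~\ref{T:Main},
\begin{equation}\label{e:rho}
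    \norm{\rho}_1 = 1, \qquad \norm{\rho}_2 = \abs{A}^{-1/2} \le C R^{-\alpha}.
\end{equation}
Like $u$, the field $u^R$ is divergence-free and $C^1$ on $[0,T] \times \R^d$. Its remaining properties are collected in the next proposition, which is proved in Section~\ref{S:Estimates}.

\begin{prop}\label{P:uR}
At every time $t \in [0,T]$:
\begin{enumerate}
    \item $u^R = u$ on $B_{a-L}$, and $u^R = 0$ outside $B_{\delta R - L}$;
    \item $\norm{u^R}_\infty + \norm{\grad u^R}_\infty + \norm{\grad u^R}_2 \le C$, and $\norm{\Delta u^R}_2 \le C$ if $s \ge 2$;
    \item $\prt_t u^R + u^R \cdot \grad u^R + \grad p^R = f$, where $p^R \in C^1(\R^d)$ and $\norm{f}_2 \le C R^{-\alpha}$;
    \item $\norm{u - u^R}_{L^2(\Omega_R)} \le C R^{-\alpha}$.
\end{enumerate}
\end{prop}

\section{Energy argument}\label{S:Energy}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Main}}]
Write $v = u^{\nu,R}$ and $W = v - u^R$. By part (1) of Proposition~\ref{P:uR}, we may take $\phi = u^R$ in \eqref{e:Weak}. Subtract the result from \eqref{e:EnergyIneq} and add the identity $\frac12 \norm{u^R}^2 \big|_0^t = \int_0^t (u^R, \prt_t u^R)$. Since $(v \cdot \grad u^R, u^R) = 0$, this gives
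\[
    \tfrac12 \norm{W}^2 \Big|_0^t
        \le - \int_0^t \bigl[ (\prt_t u^R + v \cdot \grad u^R, W)
            + \nu (\grad v, \grad W) \bigr].
\]
Now insert $v = u^R + W$ and use part (3). As $W \in H(\Omega_R)$ is orthogonal to $\grad p^R$,
\[
    \tfrac12 \norm{W}^2 \Big|_0^t
        \le - \int_0^t \bigl[ (f,W) + (W \cdot \grad u^R, W) \bigr]
            - \nu \int_0^t \bigl[ \norm{\grad W}^2 + (\grad u^R, \grad W) \bigr].
\]

By parts (2) and (3), the first integrand is at most $C R^{-2\alpha} + C \norm{W}^2$ in absolute value. For the viscous terms, part (2) gives
\[
    - \nu \norm{\grad W}^2 - \nu (\grad u^R, \grad W)
        \le \tfrac{\nu}{4} \norm{\grad u^R}^2 \le C \nu.
\]
If $s \ge 2$ we may instead discard $-\nu \norm{\grad W}^2$ and integrate by parts:
\[
    - \nu (\grad u^R, \grad W) = \nu (\Delta u^R, W) \le C \nu^2 + \norm{W}^2.
\]
In either case,
\[
    \norm{W(t)}^2 \le \norm{W(0)}^2 + C (\nu^{2\kappa} + R^{-2\alpha})
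        + C \int_0^t \norm{W}^2,
\]
and Gronwall's lemma yields
\begin{equation}\label{e:W}
    \norm{W(t)} \le \bigl( \norm{W(0)} + C (\nu^\kappa + R^{-\alpha}) \bigr) e^{CT}.
\end{equation}
By part (4), $\norm{W(0)} \le F(\nu,R) + C R^{-\alpha}$ and $\norm{v - u} \le \norm{W} + C R^{-\alpha}$. This proves \eqref{e:Main}.
\end{proof}

\section{Estimates in 2D and 3D}\label{S:Estimates}

\begin{proof}[\textbf{Proof of Proposition~\ref{P:uR}}]
The field $G = \rho * k$ is radial, and its divergence is $\rho$ because $\dv k$ is the Dirac mass. Computing its flux through spheres gives Newton's theorem:
\[
    G(x) = \mu(x) k(x), \qquad \mu(x) = \int_{\abs{y} < \abs{x}} \rho(y) \, dy.
\]
Here $0 \le \mu \le 1$, with $\mu = 0$ for $\abs{x} \le a$ and $\mu = 1$ for $\abs{x} \ge b$. Convolving \eqref{e:BS} with $\rho$, we obtain
\begin{equation}\label{e:Average}
    (\rho * u)(x) = \int_{B_L} \omega(y) \times G(x-y) \, dy.
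\end{equation}

\medskip\noindent\textbf{Part 1}: Let $y \in B_L$. If $\abs{x} < a - L$ then $G(x-y) = 0$, so $(\rho * u)(x) = 0$. If $\abs{x} \ge b + L = \delta R - L$ then $G(x-y) = k(x-y)$, so $(\rho * u)(x) = u(x)$.

\medskip\noindent\textbf{Part 2}: The map $w \mapsto w - \rho * w$ commutes with derivatives and has norm at most $2$ on every $L^q$. Apply it to $u$, $\grad u$, $\omega$ and $\Delta u$, using \eqref{e:omega} and \eqref{e:H2}. It remains to note that $\norm{\grad u^R}_2 = \norm{\curl u^R}_2$, since $u^R$ is divergence-free with compact support.

\medskip\noindent\textbf{Part 3}: By \eqref{e:Lamb}, $\prt_t u = - \omega \times u - \grad h$ with $h = p + \abs{u}^2/2$. Therefore
\begin{align*}
    \prt_t u^R
        &= - \omega \times u + \rho * (\omega \times u) - \grad (h - \rho * h), \\
    u^R \cdot \grad u^R
        &= \omega \times u^R - (\rho * \omega) \times u^R + \tfrac12 \grad \abs{u^R}^2.
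\end{align*}
When we add these, the first terms on the right cancel, because $u^R = u$ on $B_L$ by part (1). So the equation holds with $p^R = h - \rho * h - \abs{u^R}^2/2$ and
\[
    f = \rho * (\omega \times u) - (\rho * \omega) \times u^R.
\]
Young's inequality and \eqref{e:rho} give $\norm{f}_2 \le 3 \norm{u}_\infty \norm{\omega}_1 \norm{\rho}_2 \le C R^{-\alpha}$.

\medskip\noindent\textbf{Part 4}: By \eqref{e:Average},
\[
    (u - u^R)(x) = m \times G(x)
        + \int_{B_L} \omega(y) \times \bigl( G(x-y) - G(x) \bigr) \, dy.
\]
Since $\norm{G(\cdot - y) - G}_2 \le \abs{y} \norm{\grad G}_2$, Minkowski's inequality gives
\begin{equation}\label{e:Difference}
    \norm{u - u^R}_{L^2(\Omega_R)}
        \le \abs{m} \norm{G}_{L^2(\Omega_R)} + L \norm{\omega}_1 \norm{\grad G}_2.
\end{equation}
From $G = \mu k$ and $\abs{k} \abs{\grad \mu} = \rho$ we get $\abs{\grad G} \le \rho + C \abs{x}^{-d} \mathbf{1}_{\{\abs{x} > a\}}$. Hence
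\[
    \norm{\grad G}_2 \le \norm{\rho}_2 + C a^{-d/2} \le C R^{-\alpha}.
\]
This settles Cases I and III, where $m = 0$. In Case II, $\Omega_R = B_{a + 3L}$, so
\[
    \norm{G}_{L^2(\Omega_R)}^2
        \le \int_{a < \abs{x} < a + 3L} \abs{k}^2 \, dx
        \le \frac{3L}{2 \pi a} \le \frac{C}{R}. \qedhere
\]
\end{proof}

\section{Comments and conclusions}\label{S:Comments}

\noindent The field $u^R(0)$ lies in $H(\Omega_R)$. So if $u_0^{\nu,R}$ is the orthogonal projection of $u_0$ onto $H(\Omega_R)$, the choice singled out in \cite{KLN}, then $F(\nu,R) \le C R^{-\alpha}$ by part (4) of Proposition~\ref{P:uR}.

The authors of \cite{KLN} ask whether the disk can be dispensed with in Case II. If $m = 0$ we are in Case I, so suppose $m \ne 0$. Our proof uses the disk only in its last line, and this leads to an answer. In every other domain \eqref{e:Main} remains true, but convergence in $L^2(\Omega_R)$ is impossible. For suitable initial data, convergence does hold on a ball of radius comparable to $R$.

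\begin{prop}\label{P:Other}
Let $u_0$ be as in Case II with $m \ne 0$, but suppose that $\Omega$ is not a disk centered at the origin. Define $u^R$ by \eqref{e:uR} with $a = b/2$. There is $c > 0$ such that, for all sufficiently large $R$:
\begin{enumerate}
    \item $\norm{w - u(t)}_{L^2(\Omega_R)} \ge c$ for all $w \in H(\Omega_R)$ and $t \in [0,T]$;
    \item the estimate \eqref{e:Main} holds with $\alpha = 1$;
    \item if $u_0^{\nu,R} = u^R(0)$, then
    $\norm{u^{\nu,R} - u}_{L^\infty([0,T];L^2(B_{\delta R/6}))} \le C (\nu^\kappa + R^{-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
The field $k^\perp$ is not everywhere tangent to $\Gamma$. Otherwise $\abs{x}$ would be constant on each component of $\Gamma$, and $\Omega$ would be a centered disk. So there is $\eta \in C_c^\infty(\R^2 \setminus \{0\})$ with $\norm{\grad \eta}_{L^2(\Omega)} = 1$ and
\[
    J := \int_\Omega k^\perp \cdot \grad \eta = \int_\Gamma \eta \, k^\perp \cdot \mathbf{n} \ne 0,
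\]
where $\mathbf{n}$ is the outward normal. The gradient of $\eta(\cdot/R)$ is a unit vector in $L^2(\Omega_R)$ orthogonal to $w$. Pairing it with $w - u(t)$ and rescaling,
\[
    \norm{w - u(t)} \ge \Bigl| \int_\Omega R \, u(t,Rx) \cdot \grad \eta(x) \, dx \Bigr|.
\]
By \eqref{e:BS}, $R \, u(t,Rx) \to m k^\perp(x)$ uniformly on $[0,T] \times \supp \eta$ as $R \to \infty$. This proves (1) with $c = \abs{mJ}/2$.

The proofs of parts (1)--(3) of Proposition~\ref{P:uR} use neither the value of $m$ nor the shape of $\Omega$, and now $\norm{\rho}_2 \le C/R$. Hence \eqref{e:W} holds with $\alpha = 1$. This gives (3), since there $W(0) = 0$, and $u^R = u$ on $B_{a-L} \supset B_{\delta R/6}$.

For (2), note that $\abs{G} \le C/R$, so \eqref{e:Difference} gives $\norm{u - u^R} \le C$. By (1), $F(\nu,R) \ge c$, and therefore $\norm{u - u^R} \le C F(\nu,R)$. Together with \eqref{e:W}, this shows that $\norm{u^{\nu,R} - u} \le C' (F(\nu,R) + \nu^\kappa + R^{-1})$ for some constant $C'$. We obtain \eqref{e:Main} by taking $C \ge 1$ so large that $e^{CT} \ge C'$.
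\end{proof}

\end{document}
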